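\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\bbq{\mathbb Q}
\newcommand\bbz{\mathbb Z}
\newcommand\calo{\mathcal O}
\newcommand\bi{\mathbf i}
\newcommand\bj{\mathbf j}
\newcommand\run[1]{\langle#1\rangle}
\newcommand\cd{\operatorname{cd}}
\newcommand\SL{\operatorname{SL}}

\title{James's conjecture fails in every\\characteristic greater than $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime $p\ge7$ and every $e\ge4$ we give a partition with five rows whose Specht module contradicts James's conjecture. It follows that the conjecture holds for symmetric groups in characteristic $p$ precisely when $p\le5$, and that Andersen's conjecture on tilting characters fails for $\SL_5$ in every characteristic $p\ge11$.
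\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathcal H_n$ be the Iwahori--Hecke algebra of the symmetric group $\mathfrak S_n$, with quantum characteristic $e$, over a field of characteristic $p$. When $p=0$ its decomposition numbers can be calculated by a combinatorial algorithm. James \cite{J} conjectured that they take the same values in characteristic $p$ whenever $n<ep$. The case $e=p$ concerns the symmetric groups themselves, with $n<p^2$. The conjecture is true for blocks of weight at most $4$, by work of Richards \cite{R} and Fayers \cite{F3,F4}.

Williamson \cite{W} disproved the conjecture in general; his smallest example has $p=2237$ and $n=1\,744\,860$. Recently Speyer \cite{S} found by computer an example with $e=4$, $p=7$ and $n=24$. He also reports further examples computed by Mathas, including one for $\mathfrak S_{44}$ in characteristic $7$ and some in larger characteristics.

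In this paper we place Speyer's example in an infinite family, which we treat without a computer. We write $d^{e,p}_\la$ for the composition multiplicity of the trivial module $D^{(n)}$ in the Specht module $S^\la$.

\begin{thm}\label{main}
Suppose $e\ge4$ and $k\ge2$, and let
\[
\la=(ek+e-4,\ 2e-3,\ e,\ 2,\ 1).
\]
If $p\ge5$ is a prime dividing $1^2+2^2+\dots+k^2$, then $d^{e,p}_\la>d^{e,0}_\la$.
\end{thm}

This partition has size $n=e(k+4)-4$ and weight $k+3$. The sum of squares is $k(k+1)(2k+1)/6$, so for any prime $p\ge7$ we may take $k=(p-1)/2$, and then $n<ep$. Speyer's example is (in the conjugate labelling) the case $e=4$, $k=3$. Taking $e=p$ decides James's conjecture for symmetric groups one prime at a time.

\begin{cory}\label{james}
James's conjecture holds in characteristic $p$ for all the groups $\mathfrak S_n$ with $n<p^2$ if and only if $p\le5$. For $p\ge7$ it fails when $n=\frac12p(p+7)-4$.
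\end{cory}

Because $\la$ always has five rows, there is also a consequence for algebraic groups of fixed rank. Andersen \cite{A} conjectured that, for $p$ at least the Coxeter number, the tilting module $T(\mu)$ has the same character as its quantum analogue at a complex $p$th root of unity whenever $\mu$ lies in the lowest $p^2$-alcove. Williamson's examples rule this out for certain primes. But they come from failures of Lusztig's conjecture, which holds for a fixed root system once $p$ is large \cite{AJS}. We know of no earlier counterexamples in which the group is fixed and $p$ is arbitrarily large.

\begin{cory}\label{andersen}
Andersen's conjecture fails for $\SL_m$ in characteristic $p$ for every $m\ge5$ and every prime $p\ge\max\{m,11\}$.
\end{cory}

Our strategy loosely resembles the work of Fayers and Putignano \cite{FP} on weight $3$ blocks in type $B$, and its type $A$ predecessor \cite{F3}. There, restriction to smaller rank disposes of everything except a short list of exceptional labels, which are examined directly. Here we attach a long row to a simple module of weight $3$, and study one weight space of the resulting module. We restrict to rank $20$, and find that there are just two exceptional tableaux, however long the row is. In place of the Jantzen--Schaper formula we use a deformation by a spectral parameter, as in \cite{KKK}, together with the brick transpositions of \cite{KMR}. This proves Theorem~\ref{main} for $e=4$, and adding empty runners to the abacus gives the remaining cases.

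\section{Background}

Here we fix notation and state the published results that we use. Throughout, $e\ge4$.

\subsection{KLR algebras}

A \emph{word} is a finite sequence of elements of $\bbz/e\bbz$. Let $R_n$ be the KLR algebra of the cyclic quiver on $\bbz/e\bbz$, with the conventions of \cite{BK1} and no cyclotomic relation. It is a graded algebra defined over $\bbz$. Its generators are idempotents $1_\bj$ for words $\bj$ of length $n$, elements $y_1,\dots,y_n$ of degree $2$, and elements $\psi_1,\dots,\psi_{n-1}$. We have
\begin{equation}\label{quad}
\psi_r^21_\bj=
\begin{cases}
0&\text{if }j_{r+1}=j_r,\\
\pm(y_{r+1}-y_r)1_\bj&\text{if }j_{r+1}=j_r\pm1,\\
1_\bj&\text{otherwise},
\end{cases}
\end{equation}
and $\psi_r1_\bj$ has degree $-2$, $1$, $0$ in these three cases. By \cite{BK1}, $\mathcal H_n$ is a quotient of $R_n$. Let $*$ be the anti-automorphism fixing the generators. A bilinear form is \emph{contravariant} if $(xu,u')=(u,x^*u')$ for all $x\in R_n$.

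We write $M_\bj=1_\bj M$, and call $\bj$ a \emph{word of $M$} if $M_\bj\neq0$. The induction product is denoted by $\circ$. A word is \emph{cyclic} if each letter is one more than the previous one. For a cyclic word $\bj$ and a scalar $z$ there is a one-dimensional module $\Delta_\bj(z)$ with word $\bj$, on which each $y_r$ acts as $z$ and each $\psi_r$ as $0$. We reserve $\bi$ for the word $(0,1,\dots,n-1)$, so that $\Delta_\bi(0)$ is the trivial module.

\subsection{Simple modules and branching rules}

The following facts may be found in \cite[Sections 2 and 3]{KL} and \cite{BK2}.

\begin{propn}\label{simples}
Over any field, finite-dimensional graded modules have the following properties.
\begin{enumerate}
\item Every simple module can be shifted so that it is self-dual, and then carries a non-degenerate contravariant form. The ungraded characters of the simple modules are linearly independent.
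\item If two consecutive letters of $\bj$ are equal, then the graded dimension of $M_\bj$ is divisible by $v+v^{-1}$.
\item The set of words of $M$ is closed under replacing $ij$ by $ji$ when $j\ne i\pm1$, and under replacing $iij$ or $jii$ by $iji$ when $j=i\pm1$.
\item Suppose $L$ is simple, and $r$ is maximal such that a word of $L$ ends in $i^r$. Retaining only these words and deleting their last $r$ letters turns the character of $L$ into $r!$ times the character of a simple module $L'$. The module $L$ is determined by $L'$, $i$ and $r$: it equals $\tilde f_i^rL'$. The crystal operators $\tilde f_i$ and $\tilde f_j$ commute when $j\ne i\pm1$. The same statements hold for beginnings of words.
\end{enumerate}
\end{propn}

\subsection{Specht modules}

Fix a charge $\kappa$, which is $0$ unless we say otherwise. The node $(r,c)$ has residue $\kappa+c-r$ modulo $e$. The word of a standard tableau $t$ lists the residues of the nodes containing $1,2,\dots$. If we build $t$ one node at a time, its \emph{codegree} $\cd(t)$ is the sum over all steps of the number of addable nodes minus the number of removable nodes that lie above the new node and have the same residue.

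Let $t^\la$ be the tableau filled in order along successive rows, and define $w_t\in\mathfrak S_n$ by $t=w_tt^\la$. We use the graded row Specht module $S^\la$ of \cite{BKW,KMR}. It is generated by a vector $z^\la$ whose word is that of $t^\la$. The defining relations say that $z^\la$ is killed by every $y_r$, by $\psi_r$ when $r$ and $r+1$ share a row of $t^\la$, and by Garnir elements, each of which involves two consecutive rows. This module is defined over $\bbz$, so $d^{e,p}_\la$ makes sense for all $e$ and $p$. Choose a reduced expression for each $w_t$, and put $v_t=\psi_{w_t}z^\la$.

\begin{propn}[{\cite[Section 4]{BKW}}]\label{basis}
The vectors $v_t$, for $t$ standard, form a basis of $S^\la$. Changing the reduced expression changes $v_t$ by a combination of vectors $v_s$ with $w_s<w_t$ in the Bruhat order. Any vector $\psi_{r_1}\cdots\psi_{r_m}z^\la$ is a combination of vectors $v_t$ for which $w_t$ is the product of a subword of $s_{r_1}\cdots s_{r_m}$.
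\end{propn}

We shift the grading so that $v_t$ has degree $-\cd(t)$. We label simple modules by $e$-regular partitions, so that $D^\la$ is the socle of $S^\la$. The next result is the positivity of graded decomposition numbers \cite[Corollary 5.15]{BK2}, put into this labelling by the duality in \cite{KMR}.

\begin{thm}\label{positive}
Over $\bbq$, if $\la$ is $e$-regular then the submodule $D^\la$ of $S^\la$ is self-dual. Every other composition factor is a self-dual simple module shifted by a strictly negative degree.
\end{thm}

By looking at the average degree of a weight space, we obtain the following.

\begin{cory}\label{symmetric}
In this situation, suppose $J$ is a graded submodule of $S^\la$ and $J_\bj$ is non-zero, with graded dimension invariant under $v\mapsto v^{-1}$. Then $J_\bj=D^\la_\bj$.
\end{cory}

\subsection{Intertwiners}

Define $\phi_r1_\bj=(\psi_r(y_r-y_{r+1})+1)1_\bj$ if $j_r=j_{r+1}$, and $\phi_r1_\bj=\psi_r1_\bj$ otherwise. By \cite[Section 1.3]{KKK} these elements satisfy the braid relations. Moreover $\phi_wy_r=y_{w(r)}\phi_w$, and $\phi_w\psi_r=\psi_{w(r)}\phi_w$ whenever $w(r+1)=w(r)+1$. If $j_r=j_{r+1}$, then
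\begin{equation}\label{equal}
\phi_r^21_\bj=1_\bj,\qquad\phi_r^*1_\bj=-\phi_r1_\bj.
\end{equation}

Suppose $N$ is a finite-dimensional graded $R_m$-module, $\Delta=\Delta_\bj(1)$, and $M=\Delta\circ N$ is an $R_n$-module. For an $m$-subset $X$ of $\{1,\dots,n\}$, let $w_X$ be the shuffle taking the last $m$ positions to $X$. Define
\[
f_X(u)=\phi_{w_X}(1\otimes u)\qquad(u\in N).
\]

\begin{lemma}\label{separate}
\leavevmode
\begin{enumerate}
\item Each $f_X$ is injective, and $M=\bigoplus_Xf_X(N)$.
\item Let $J$ be an interval of positions. The sum of the spaces $f_X(N)$ with $X\setminus J$ fixed is a module for the KLR algebra on the strands in $J$. It is isomorphic, compatibly with the maps $f_X$, to $\Delta'\circ N'$, where $\Delta'$ and $N'$ are the restrictions of $\Delta$ and $N$ to those of their strands which lie in $J$.
\item A contravariant form on $N=1\otimes N$ extends to a contravariant form on $M$, for which the spaces $f_X(N)$ are mutually orthogonal.
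\end{enumerate}
\end{lemma}

\begin{proof}
On $f_X(N)$, the element $y_r$ is nilpotent for $r\in X$ and acts as $1$ for $r\notin X$. So \eqref{quad} and \eqref{equal} show that each factor of $\phi_{w_X}$ acts injectively. The spaces $f_X(N)$ lie in different generalised eigenspaces, and counting dimensions gives (1).

For (2), take the set $X$ for which the strands of $\Delta'$ come first in $J$. The intertwining relations show that $f_X$ is a homomorphism on $\Delta'\boxtimes N'$. Frobenius reciprocity and the braid relations now give the isomorphism. For (3), the projection onto $1\otimes N$ is a homomorphism for $R_{n-m}\otimes R_m$, so Frobenius reciprocity gives the form. The summands are orthogonal because each $y_r$ is self-adjoint.
\end{proof}

\section{A simple module of weight $3$}

From now until Section~\ref{largee} we take $e=4$, and we work over $\bbq$ except where stated. Let $\nu=(5,4,2,1)$, with charge $3$. This partition has weight $3$, and its residues are as follows.
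\[
\begin{matrix}
3&0&1&2&3\\
2&3&0&1\\
1&2\\
0
\end{matrix}
\]
Let $N=D^\nu\subseteq S^\nu$, and fix a non-degenerate contravariant form on $N$.

\subsection{Run words}

A \emph{run} is a cyclic word $\run r=(r,r+1,r+2,r+3)$ of length $4$. A \emph{run word} $\run{r_1,r_2,r_3}$ is a concatenation of three runs. Two run words will be important:
\[
\al=\run{3,3,0}=3012\,3012\,0123,\qquad\be=\run{3,1,2}=3012\,1230\,2301.
\]
A standard $\nu$-tableau whose word is a run word is built in three steps, each adding one run. Table~\ref{steps} lists all the possible steps, as read off from the residue diagram.

\begin{table}[ht]
\[
\begin{array}{|c|c|l|}
\hline
\text{from}&\text{to}&\text{run: contribution to the codegree}\\\hline
\varnothing&(4)&\run3:0\\
\varnothing&(3,1)&\run3:1\\\hline
(4)&(4,4)&\run2:0\\
(4)&(4,3,1)&\run2:1\\
(3,1)&(4,4)&\run2:1\\
(3,1)&(4,3,1)&\run1:0\qquad\run2:2\qquad\run3:0\\
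(3,1)&(3,3,2)&\run3:1\\
(3,1)&(5,1,1,1)&\run1:0\\
(3,1)&(4,2,1,1)&\run1:1\\\hline
(4,4)&\nu&\run1:0\\
(4,3,1)&\nu&\run0:-1\quad\ \run1:1\qquad\run2:-1\quad\ \run3:1\\
(3,3,2)&\nu&\run2:0\\
(5,1,1,1)&\nu&\run3:1\\
(4,2,1,1)&\nu&\run0:0\qquad\run2:0\qquad\run3:2\\\hline
\end{array}
\]
\caption{Adding runs inside $\nu$}\label{steps}
\end{table}

Every total codegree is non-negative, and exactly seven tableaux have codegree $0$. Their words, which are distinct, and their intermediate shapes are
\begin{equation}\label{seven}
\begin{array}{ll}
\run{3,2,1}&\text{via }(4),\ (4,4),\\
\run{3,2,0},\ \run{3,2,2}&\text{via }(4),\ (4,3,1),\\
\al,\ \be,\ \run{3,3,2},\ \run{3,1,0}&\text{via }(3,1),\ (4,3,1).
\end{array}
\end{equation}

\subsection{The words of $N$}

Let $Z$ be the sum of the weight spaces of $N$ for words beginning $3012$, regarded as a module for the last eight strands. Let $\rho$ be the automorphism of the KLR algebra that adds $2$ to every letter. It interchanges the words $\al'=\run3\run0$ and $\be'=\run1\run2$.

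\begin{lemma}\label{words}
\leavevmode
\begin{enumerate}
\item The only run words of $N$ are $\al$ and $\be$. The spaces $N_\al$ and $N_\be$ are one-dimensional, lie in degree $0$, and are killed by every $y_r$.
\item Both $\al'$ and $\be'$ are words of a single composition factor $L$ of $Z$, and $L$ is isomorphic to its twist by $\rho$.
\item No word of $N$ ends in $2$, or begins with any of
\[
0,\quad1,\quad2,\quad33,\quad300,\quad3011,\quad30120,\quad3012122,\quad3012300,\quad30122300,\quad30123011.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
There are four $\nu$-tableaux with word $3012\,13\,0022\,13$. They pass through the shapes $(3,2,1)$ and $(4,3,2,1)$, and have codegrees $-2,0,0,2$. By Corollary~\ref{symmetric} this is a word of $N$. Let $L$ be a composition factor of $Z$ with the word $13\,0022\,13$. Proposition~\ref{simples}(3) gives the further words
\[
3\,100\,221\,3,\quad3\,010\,212\,3,\quad\al'\qquad\text{and}\qquad1\,322\,003\,1,\quad1\,232\,030\,1,\quad\be'
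\]
of $L$. No $\nu$-tableau has a word ending in $33$ or $113$. So the letters of $13\,0022\,13$ are removed from the right in maximal groups, and
\[
L=\tilde f_3\tilde f_1\tilde f_2^2\tilde f_0^2\tilde f_3\tilde f_1\,\bbq.
\]
Since $\tilde f_1$ commutes with $\tilde f_3$ and $\tilde f_0$ with $\tilde f_2$, this proves (2).

If $\bj$ is a run word, then $S^\nu_\bj$ has no vectors of positive degree. As $N$ is self-dual, $N_\bj$ lies in degree $0$. So it is killed by the $y_r$, has dimension at most $1$, and vanishes unless $\bj$ appears in \eqref{seven}. The five words there other than $\al$ and $\be$ each have two equal consecutive letters, so Proposition~\ref{simples}(2) excludes them. This proves (1).

The only removable $2$-node of $\nu$ is $(3,2)$, which lies below the addable $2$-node $(2,5)$. It is therefore not normal, and the $2$-restriction of $D^\nu$ is zero by the modular branching rule \cite{B}. Finally, the residue diagram shows that none of the listed sequences begins the word of a $\nu$-tableau.
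\end{proof}

\section{Adding a long first row}

Take $\ell\ge8$ and $n=\ell+12$. Let $\Delta(z)$ be the one-dimensional module with word $(0,1,\dots,\ell-1)$. In this section we study
\[
V=(\Delta(0)\circ N)_\bi
\]
as a module for the degree zero part $A$ of $1_\bi R_n1_\bi$. The trivial module gives a character of $A$, and we call a vector \emph{trivial} if $A$ acts on it by this character. For an interval $J$ we define $A_J\subseteq A$ in the same way, using only the strands in $J$.

\subsection{An orthogonal basis}

A \emph{triple} is a sequence $a=(a_1,a_2,a_3)$ with $0\le a_1\le a_2\le a_3\le\ell$. Its \emph{type} is the run word $\run{a_1,a_2,a_3}$. We order triples componentwise, and identify $a$ with the set of positions
\[
\{a_x+4(x-1)+h\mid1\le x\le3,\ 1\le h\le4\}.
\]
Thus the $x$th run is inserted after $a_x$ letters of $\Delta$. These are the only ways to obtain $\bi$ by shuffling twelve letters into the word of $\Delta$, because letters must be inserted in multiples of four.

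For a triple $a$ of type $\al$ or $\be$, let $N_a$ denote $N_\al$ or $N_\be$ accordingly. For $u\in N_a$ put $b_a(u)=\psi_{w_a}(1\otimes u)$. By Lemma~\ref{words}, $V$ is the direct sum of the lines $b_a(N_a)$. Crossing one strand with a whole run has degree $0$, so $V$ lies in degree $0$.

Now regard $z$ as an indeterminate of degree $2$. The matrix entries of an element of $A$ on $(\Delta(z)\circ N)_\bi$, in the basis just described, have degree $0$. So they do not depend on $z$, and we can use this basis to identify the $A$-modules
\[
V=(\Delta(1)\circ N)_\bi.
\]
Lemma~\ref{separate} now provides vectors $f_a(u)\in V$ and a contravariant form on $V$.

\begin{lemma}\label{orth}
$V$ is the orthogonal direct sum of the lines $f_a(N_a)$, and $(f_a(u),f_a(u))=(u,u)$. Moreover, $f_a(u)-b_a(u)$ is a sum of vectors $b_c(u_c)$ with $c>a$, and each $u_c$ lies in every $R_{12}$-stable subgroup of $N$ containing $u$, where $R_{12}$ is taken over $\bbz$.
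\end{lemma}

\begin{proof}
Each $y_r$ kills $u$. So when we apply $\phi_{w_a}$ to $1\otimes u$, each factor acts as $\psi_r$ or $\psi_r+1$, which gives the last statement. To find the norm we evaluate $\phi_{w_a}^*\phi_{w_a}$ on $1\otimes u$. When a strand of $\Delta$ crosses a run, \eqref{quad} and \eqref{equal} give a factor $-1$ for the equal letter, factors $1$ and $-1$ for the two neighbouring letters, and a factor $1$ for the remaining letter. The product is $1$.
\end{proof}

\subsection{Local operators}

Take $0\le j\le n-8$, and consider the \emph{window} of positions $j+1,\dots,j+8$. Here $\bi$ reads $\run r\run r$ for some $r$. Let $G_j$ be the product of six generators $\psi$, multiplied by $1_\bi$, which rearranges this into the \emph{doubled word}
\[
(r,r,r+1,r+1,r+2,r+2,r+3,r+3)
\]
without crossing equal letters. Define
\[
B_j=\psi_{j+1}\psi_{j+3}\psi_{j+5}\psi_{j+7}G_j,\qquad\sigma_j=G_j^*B_j\in A.
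\]
The element $\sigma_j$ is a brick transposition in the sense of \cite{KMR}.

Say that a triple $a$ is \emph{aligned} with the window if one half of the window is a run of $a$ and the other half consists of letters of $\Delta$. Exchanging the two halves then gives another triple $a'$ of the same type.

\begin{propn}\label{local}
Suppose $a$ has type $\al$ or $\be$ and $u\in N_a$. In $\Delta(1)\circ N$ we have the following.
\begin{enumerate}
\item If $a$ is aligned with the window, then $B_j(f_a(u)+f_{a'}(u))=0$ and $(\sigma_j+1)f_a(u)=f_{a'}(u)$.
\item Otherwise $B_jf_a(u)=0$.
\end{enumerate}
\end{propn}

\begin{proof}
(1) Omit the subscript $j$, and name the two vectors $f$ and $f'$, so that in $f$ the letters of $\Delta$ come first. Let $\Phi=\prod\phi_s$ and $\Psi=\prod(\phi_s-1)$, where $s$ ranges over $j+1,j+3,j+5,j+7$. Then $f'=G^*\Phi Gf$.

Each of these $\psi_s$ acts as $\phi_s-1$ on $Gf$ and as $1-\phi_s$ on $Gf'$. So $Bf=\Psi Gf$ and $Bf'=\Psi Gf'$. Four of the crossings in $G$ involve neighbouring letters, three with one sign in \eqref{quad} and one with the other. Hence $G^*G$ acts as $-1$ on $f$ and $f'$, and $GG^*$ acts as $-1$ on $\Phi Gf$. In particular $Gf'=-\Phi Gf$. By \eqref{equal} we have $\Psi\Phi=\Psi$, and so $Bf'=-Bf$.

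Expanding $\Psi$ writes $\sigma f=G^*\Psi Gf$ as a sum of sixteen terms. They lie in distinct spaces $f_X(N)$, with $X$ agreeing with $a$ outside the window. Since $\al$ and $\be$ differ in two runs, only $X=a$ and $X=a'$ can contribute. So $\sigma f=G^*\Phi Gf+G^*Gf=f'-f$, and $\sigma f'=-\sigma f=f-f'$.

(2) Suppose $B_jf_a(u)\ne0$. By Lemma~\ref{separate}, the letters of $\Delta$ in the window form a subsequence of the doubled word. Furthermore, if in the type of $a$ we replace the letters lying in the window by the complementary subsequence, we obtain a word of $N$. Call this the \emph{new word}.

The letters of $\Delta$ in the window form a cyclic word, so there are at most four of them. If there are four, they read $\run r$. Since $a$ is not aligned, the window then contains one complete run of $a$, different from $\run r$. The new word is a run word differing from $\al$ or $\be$ in exactly one run, contradicting Lemma~\ref{words}(1).

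If there are at most three, then the window meets two consecutive runs which are separated by at most three letters. For type $\al$ this means that $a_2=a_1$ or $a_3=a_2+1$. For type $\be$ it means that $a_2=a_1+2$ or $a_3=a_2+1$. Table~\ref{windows} lists all such windows, with the letters of $N$ in brackets. A window meeting all three runs is listed under the first two. In every case the new word either does not exist or is excluded by Lemma~\ref{words}.
\end{proof}

\begin{table}[ht]
\[
\begin{array}{|l|l||l|l|}
\hline
\text{type $\al$, runs 1 and 2}&\text{new word}&\text{type $\al$, runs 2 and 3}&\text{new word}\\\hline
012[30123]&0\dots&12[3012]3[0]&\run{3,1,0}\\
12[301230]&1\dots&2[3012]3[01]&30122300\dots\\
2[3012301]&2\dots&[3012]3[012]&3012300\dots\\
{}[30123012]&33\dots&[012]3[0123]&3012300\dots\\
{}[0123012]3&300\dots&[12]3[0123]0&30123011\dots\\
{}[123012]30,\ [123012]3[0]&3011\dots&[2]3[0123]01&\run{3,3,2}\\
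{}[23012]301&\run{3,2,0}&&\\
{}[23012]3[01]&30122300\dots&&\\\hline\hline
\text{type $\be$, runs 1 and 2}&\text{new word}&\text{type $\be$, runs 2 and 3}&\text{new word}\\\hline
2[3012]30[1]&2\dots&30[1230]1[2]&\run{3,3,2}\\
{}[3012]30[12]&3011\dots&0[1230]1[23]&30120\dots\\
{}[012]30[123]&\text{none}&[1230]1[230]&3012122\dots\\
{}[12]30[1230]&3011\dots&[230]1[2301]&3012122\dots\\
{}[2]30[1230]1&\run{3,2,2}&[30]1[2301]2&301212330012\\
&&[0]1[2301]23&\run{3,1,0}\\\hline
\end{array}
\]
\caption{Windows with at most three letters of $\Delta$}\label{windows}
\end{table}

Given $u_\al\in N_\al$ and $u_\be\in N_\be$, define
\[
\omega(u_\al,u_\be)=\sum_{a\text{ of type }\al}f_a(u_\al)+\sum_{a\text{ of type }\be}f_a(u_\be)\in V.
\]

\begin{cory}\label{constant}
Every $B_j$ kills $\omega(u_\al,u_\be)$ in $\Delta(0)\circ N$.
\end{cory}

\begin{proof}
The aligned triples come in pairs, so the statement holds in $\Delta(1)\circ N$. The corresponding vector $B_j\omega$ of $\Delta(z)\circ N$ is homogeneous and vanishes at $z=1$, so it is zero.
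\end{proof}

\section{The case $e=4$}

Let $\la=(\ell,5,4,2,1)$. The presentation of the Specht modules gives a homogeneous map $\Delta(0)\circ S^\nu\to S^\la$ with $1\otimes z^\nu\mapsto z^\la$. Let $\theta$ be its restriction to $\Delta(0)\circ N$, and let $K=V\cap\ker\theta$. We shall show that $K$ is a line, and calculate the norm of a vector spanning it.

\subsection{The map to the Specht module}

A standard $\la$-tableau with word $\bi$ consists of a triple $a$, recording the entries below the first row, and a standard $\nu$-tableau whose word is the type of $a$. The two tableaux have the same codegree. Indeed, the end of the first row contributes $1$ for the first letter of each run and $-1$ for the last. When the first two rows have equal length, a removable node in the first row and an addable node in the second are both lost, and they have the same residue.

Let $Y$ be the degree zero part of $S^\la_\bi$. The words in \eqref{seven} are distinct, so the tableaux labelling the basis of $Y$ are determined by their triples. We call these triples \emph{standard}, and write the basis vectors as $v_a$. A triple whose type appears in \eqref{seven} is standard precisely when each $a_x$ is at least the first part of the shape reached after $x$ runs. In particular, a triple of type $\al$ or $\be$ is standard unless $a_1=a_2=3$. The standard triples with $a_3\le8$ are
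\begin{equation}\label{four}
(3,5,6),\quad(3,5,8),\quad(3,7,8),\quad(7,7,8).
\end{equation}

For a tableau $t$, let $F_t(m)$ be the number of entries in its first row which are at most $m$. For tableaux with word $\bi$, the pointwise order on the functions $F_t$ agrees with the order on triples.

\begin{lemma}\label{support}
\leavevmode
\begin{enumerate}
\item $\theta(b_a(u))$ is a combination of vectors $v_c\in Y$ with $c\ge a$. If $a$ is standard and $u\ne0$, then $v_a$ occurs.
\item Suppose $v_t$ occurs in $B_jv_s$ or $\sigma_jv_s$. Then $F_t(m)\ge F_s(m)$ whenever $m\le j$ or $m\ge j+8$.
\item $\theta(V)=D^\la_\bi$. Hence $V/K$ is a simple $A$-module, of dimension at least $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Going down in the Bruhat order can only increase $F_t$, and permuting the entries of the window does not alter $F_t(m)$ for $m\le j$ or $m\ge j+8$. So (2) follows from Proposition~\ref{basis}.

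Each of $N_\al$ and $N_\be$ is spanned by a standard basis vector of $S^\nu$. So if $a$ is standard, $\theta(b_a(u))$ is a multiple of $v_a$ for some choice of reduced expression. Since $\theta$ is homogeneous, it follows that $\theta(V)\subseteq Y$, and Proposition~\ref{basis} gives (1). Now Corollary~\ref{symmetric}, applied to the image of $\theta$, gives $\theta(V)=D^\la_\bi$. This is a simple $1_\bi R_n1_\bi$-module lying in a single degree, so it is simple over $A$. Three of the triples \eqref{four} have type $\al$ or $\be$, which gives the bound on its dimension.
\end{proof}

\subsection{Restriction to rank $20$}

Let $V'$ and $Y'$ be the quotients of $V$ and $Y$ by the span of the basis vectors with $a_3>8$. By Lemma~\ref{orth}, it does not matter which of our two bases of $V$ we use. The condition $a_3>8$ says that $F(20)>8$. So $\sigma_3$, $\sigma_7$ and $\sigma_{12}$ act on both quotients, and $\theta$ induces a map $\theta':V'\to Y'$ commuting with them.

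\begin{lemma}\label{twenty}
The kernel of $\theta'$ is killed by $\sigma_3$, $\sigma_7$ and $\sigma_{12}$. The subspace of $Y'$ killed by these three elements has dimension at most $1$.
\end{lemma}

\begin{proof}
$V'$ has a basis of five vectors $f_a$. By Proposition~\ref{local}, the three operators $\sigma_j+1$ fix the vector labelled $(3,5,6)$, and act on the other four as the transpositions
\[
(3,3,4)\ \overset{\sigma_{12}+1}\longleftrightarrow\ (3,3,8)\ \overset{\sigma_7+1}\longleftrightarrow\ (3,7,8)\ \overset{\sigma_3+1}\longleftrightarrow\ (7,7,8).
\]
So the images of the three operators $\sigma_j$ span a three-dimensional irreducible $\mathfrak S_4$-module $W$. By Lemma~\ref{support}(1) the map $\theta'$ has rank at least $3$. Its kernel therefore has dimension at most $2$, and so meets $W$ trivially. This gives the first statement. For the second, $Y'$ has dimension $4$ by \eqref{four}, and its three-dimensional subspace $\theta'(W)$ contains no non-zero vector killed by all three operators.
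\end{proof}

\subsection{Exceptional tableaux}

Call a standard triple (or its tableau) \emph{exceptional} if none of its runs is immediately preceded by four entries of the first row. This means that $a_1$, $a_2-a_1$ and $a_3-a_2$ are all less than $4$. From \eqref{seven}, the only exceptional triples are $(3,5,6)$ and $(3,5,8)$.

\begin{lemma}\label{exceptional}
Suppose $y\in Y$ is non-zero and is killed by every $B_j$. If $a$ is minimal such that $v_a$ occurs in $y$, then $a$ is exceptional.
\end{lemma}

\begin{proof}
Let $t$ be the tableau of $a$, and suppose it is not exceptional. Then for some $j$ the entries $j+1,\dots,j+4$ occupy nodes $\mathfrak m_1,\dots,\mathfrak m_4$ in the first row, and $j+5,\dots,j+8$ occupy the nodes $\mathfrak n_1,\dots,\mathfrak n_4$ of a run. Let $t'$ be obtained by refilling these nodes in the order $\mathfrak n_1,\mathfrak m_1,\dots,\mathfrak n_4,\mathfrak m_4$.

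We claim that $t'$ is standard. If not, then for some $h$ we have $\mathfrak n_h=(2,c)$ and $\mathfrak m_h=(1,c')$ with $c'\le c$. These nodes have the same residue, so $c'\equiv c-1\pmod4$. Now $c\le5$, while $\mathfrak m_1$ lies in column $4$ or later because $a_1\equiv3\pmod4$. So $c=5$, $c'=4$ and $h=1$, and the run is $\run3$. But in every tableau from \eqref{seven}, the node $(2,5)$ of $\la$ belongs to the third run, and that run is never $\run3$. This proves the claim.

The permutation underlying $B_j$ takes $t$ to $t'$, and the lengths add. So $v_{t'}$ occurs in $B_jv_t$ with coefficient $1$. Suppose it also occurs in $B_jv_s$, where $v_s$ occurs in $y$. By Lemma~\ref{support}(2), $F_s(m)\le F_{t'}(m)=F_t(m)$ for $m\le j$ and for $m\ge j+8$. For the other values of $m$,
\[
F_s(m)\le\min\{F_s(j)+m-j,\ F_s(j+8)\}\le\min\{F_t(j)+m-j,\ F_t(j+8)\}=F_t(m).
\]
The minimality of $a$ forces $s=t$. So $B_jy\ne0$, a contradiction.
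\end{proof}

\begin{propn}\label{kernel}
$K$ is one-dimensional, and is spanned by a vector of the form $\omega(u_\al,u_\be)$.
\end{propn}

\begin{proof}
Both exceptional triples have $a_3\le8$. So by Lemma~\ref{exceptional}, the subspace of $Y$ killed by all the $B_j$ embeds in $Y'$. By Lemma~\ref{twenty} it has dimension at most $1$. The vectors $\omega(u_\al,u_\be)$ form a plane, which $\theta$ maps into this subspace by Corollary~\ref{constant}. So $K$ contains a non-zero vector of this form.

Now take any non-zero $x=\sum_af_a(u_a)\in K$. It suffices to show that $u_{(3,3,4)}\ne0$. By Lemmas~\ref{orth} and~\ref{support}(1), a minimal triple occurring in $x$ cannot be standard. So there is a least $c$ such that $u_{(3,3,c)}\ne0$. Suppose $c\ge8$. If $c>8$, then replacing $x$ by $(\sigma_{c+4}+1)x\in K$ reduces $c$ by $4$, so we may assume $c=8$. But then the image of $x$ in $V'$ lies in $\ker\theta'$ and is not killed by $\sigma_{12}$, contradicting Lemma~\ref{twenty}.
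\end{proof}

\subsection{The norm of the kernel vector}

It remains to compare $u_\al$ with $u_\be$. For this we use the symmetry $\rho$.

\begin{propn}\label{norm}
There are non-zero vectors $u_\al\in N_\al$ and $u_\be\in N_\be$ with $(u_\al,u_\al)=(u_\be,u_\be)$ such that, for every $\ell\ge8$, the vector $\omega=\omega(u_\al,u_\be)$ is trivial and spans $K$.
\end{propn}

\begin{proof}
Take $\omega=\omega(u_\al,u_\be)$ spanning $K$; for the moment $u_\al$ and $u_\be$ may depend on $\ell$. Since $K$ is a submodule, $A$ acts on $\omega$ by a character. If $\ell\ge m+6$, then $\omega$ involves a triple with $a_1\ge m$. By Lemma~\ref{separate}(2), the corresponding line is a trivial direct summand for $A_{[1,m]}$. Hence
\begin{equation}\label{prefix}
\text{$\omega$ is trivial for $A_{[1,m]}$ whenever $\ell\ge m+6$.}
\end{equation}

Assume that $\ell\ge26$, and consider the planes
\[
P=f_{(3,3,4)}(N_\al)\oplus f_{(3,5,6)}(N_\be),\qquad Q=f_{(3,5,6)}(N_\be)\oplus f_{(3,7,8)}(N_\al).
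\]
By Lemmas~\ref{separate}(2) and~\ref{words}, $P$ is a direct summand of $V$ for $A_{[8,18]}$, and $Q$ is a direct summand for $A_{[10,20]}$. As modules for these algebras they are the weight spaces
\[
P\cong(\Delta_{301}(1)\circ L)_{30123012301},\qquad Q\cong(\Delta_{123}(1)\circ L)_{12301230123}.
\]
Here we have replaced $Z$ by $L$, because no other composition factor of $Z$ has a word consisting of two runs. By \eqref{prefix}, the components of $\omega$ in $P$ and $Q$ are trivial.

We claim that $P$ contains only one trivial line. Since $L$ is simple, some element $x$ of degree $0$ maps $L_{\be'}$ onto $L_{\al'}$. Define $T\in A_{[8,18]}$ by composing the steps
\[
30[1230]1[2301]\longrightarrow30[12302301]1\overset x\longrightarrow30[30120123]1\longrightarrow[3012]3[0123]01,
\]
where the outer steps are products of generators $\psi$ moving letters of $\Delta$ to the right. Apply $T$ to a non-zero vector $f_{(3,5,6)}(u)$. Position $18$ is affected only by the first step. So the component at $(3,3,4)$ arises only when every crossing in the first step, and then every crossing in the last step, moves a letter of $\Delta$ to the right. This component is $f_{(3,3,4)}(xu)\ne0$. So $T$ is not a scalar on $P$, which proves the claim. In particular, we can choose the same pair $(u_\al,u_\be)$ for all $\ell\ge26$.

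Let $g:L\to L$ be an isomorphism from $L$ to its twist by $\rho$. It induces a $\rho$-twisted isomorphism $P\to Q$ with
\[
f_{(3,3,4)}(u_\al)+f_{(3,5,6)}(u_\be)\longmapsto f_{(3,5,6)}(gu_\al)+f_{(3,7,8)}(gu_\be).
\]
This matches the unique trivial lines, so after rescaling $g$ we have $gu_\al=u_\be$ and $gu_\be=u_\al$. In particular both vectors are non-zero. The plane $L_{\al'}\oplus L_{\be'}$ is absolutely irreducible for the corresponding idempotent truncation of $R_8$, so its contravariant form is unique up to a scalar. Thus $g$ multiplies the form by a scalar, whose square is $1$. We conclude that
\[
(u_\be,u_\be)=\pm(u_\al,u_\al).
\]

To determine the sign, take $\ell=4k+2$. The triples of types $\al$ and $\be$ are respectively
\begin{equation}\label{count}
(4x_1-1,\,4x_2-1,\,4x_3)\qquad\text{and}\qquad(4x_1-1,\,4x_2+1,\,4x_3+2),
\end{equation}
with $1\le x_1\le x_2\le x_3\le k$. These are equally numerous, so a minus sign would give $(\omega,\omega)=0$. Then $\omega^\perp/K$ would be a submodule of codimension $1$ in $V/K$, contradicting Lemma~\ref{support}(3). So the sign is plus.

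Finally take any $\ell\ge8$, and choose $\ell'\ge n+6$. By Lemma~\ref{separate}(2), the triples with $a_3\le\ell$ span an $A_{[1,n]}$-summand of the space for $\ell'$, which is isomorphic to the space $V$ for $\ell$. So \eqref{prefix} shows that $\omega(u_\al,u_\be)\in V$ is trivial. It lies in $K$ because $V/K$ has no one-dimensional submodule.
\end{proof}

\subsection{Proving Theorem~\ref{main} for $e=4$}

Take $\ell=4k$ with $k\ge2$. In \eqref{count} we now have $x_3\le k$ for type $\al$ and $x_3\le k-1$ for type $\be$. So
\[
\dim V=\binom{k+2}3+\binom{k+1}3=1^2+2^2+\dots+k^2.
\]

Let $p\ge5$ be a prime dividing this number. Let $\calo=\bbz_{(p)}$, and choose a graded $\calo$-form $N_\calo$ of the module $N$. James's conjecture holds for weight $3$ blocks in characteristic at least $5$ \cite{F3}, so $N_\calo/pN_\calo$ is simple. We can therefore scale the form on $N$ to be unimodular on $N_\calo$. Scale $\omega$ so that $u_\al$ spans $1_\al N_\calo$. Since $u_\be$ has the same norm, it spans $1_\be N_\calo$.

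By Lemma~\ref{orth}, the vectors $f_a(u_\al)$ and $f_a(u_\be)$ form an orthogonal $\calo$-basis of $V_\calo=(\Delta(0)\circ N_\calo)_\bi$. They all have the same norm, which is a unit, and their sum is $\omega$. So
\[
(\omega,\omega)=(1^2+2^2+\dots+k^2)(u_\al,u_\al)\in p\calo.
\]
Hence pairing with $\omega$ gives a non-zero map
\[
V_\calo/\calo\omega\longrightarrow\calo/p\calo.
\]
Because $\omega$ is trivial, this is a homomorphism onto the trivial module for the $\calo$-form of $A$.

Now $V_\calo/\calo\omega$ is a lattice in $V/K\cong D^\la_\bi$, and the composition factors of a reduction do not depend on the lattice. A simple module having the word $\bi$ is determined by its $\bi$-weight space, and here the elements of $1_\bi R_n1_\bi$ of non-zero degree act as zero. So the trivial module is a composition factor of the reduction of $D^\la$ modulo $p$. Reducing a composition series of $S^\la$ gives $d^{4,p}_\la\ge d^{4,0}_\la+1$, as required.

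\begin{eg}
Take $k=3$, so that $\la=(12,5,4,2,1)$. Table~\ref{steps} gives $19$, $43$ and $9$ tableaux with word $\bi$, of codegrees $0$, $2$ and $4$ respectively. We have $\dim V=14$, so $D^\la_\bi$ has dimension $13$. The integer combinations of our orthogonal basis which are perpendicular to $\omega$ form a root lattice of type $A_{13}$, with discriminant $14$. This agrees with the computation in \cite{S}, where the same graded dimension appears, together with a Gram matrix of rank $13$ whose only non-trivial elementary divisor is $14$.
\end{eg}

\section{The case $e>4$}\label{largee}

\subsection{Adding empty runners}

Fix $k$, and write $\la(e)$ for the partition in Theorem~\ref{main}. On an abacus with $e$ runners and five beads, $\la(e)$ has its beads in positions
\[
e(k+1),\quad2e,\quad e+2,\quad3,\quad1.
\]
So $\la(e)$ is obtained from $\la(e-1)$ by adding an empty runner on the right. James and Mathas \cite{JM} showed that this preserves decomposition numbers in characteristic $0$. To work in any characteristic we use a theorem of Maksimau, whose connection with runner removal is discussed by Qin \cite{Q}.

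Consider the words of a fixed content in which the letters $e-1$ and $0$ occur equally often. Such a word is \emph{unordered} if some initial segment contains $0$ more often than $e-1$. It is \emph{well-ordered} if every $e-1$ is immediately followed by $0$.

\begin{thm}[{\cite[Section 2]{M}}]\label{maks}
Over any field, truncate the KLR algebra by the idempotents of the well-ordered words, and factor out the elements passing through unordered words. The result is isomorphic to the KLR algebra for $\bbz/(e-1)\bbz$ of the corresponding content. On idempotents, the isomorphism deletes every letter $e-1$.
\end{thm}

\begin{propn}\label{runner}
If $e\ge5$, then $d^{e,p}_{\la(e)}=d^{e-1,p}_{\la(e-1)}$ in every characteristic $p\ge0$.
\end{propn}

\begin{proof}
Regard a standard tableau as a sequence of bead moves, starting with beads in positions $0,\dots,4$. Rotate the labels of the quiver so that the letter of a move is the runner on which the bead lands.

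Suppose first that $e\ge6$. Then runner $e-1$ is empty at the start and at the end. A letter $e-1$ moves a bead onto this runner and a letter $0$ moves a bead off it, so $S^{\la(e)}$ has no unordered words. On modules with no unordered words, Theorem~\ref{maks} gives an exact truncation functor. It sends each simple module to a simple module or to zero, and the simple modules which survive remain pairwise non-isomorphic. It sends the trivial module to the trivial module.

In a tableau with a well-ordered word, a bead that lands on runner $e-1$ leaves at the next move. Deleting that runner therefore gives a bijection from these tableaux to the standard $\la(e-1)$-tableaux. So the truncation of $S^{\la(e)}$ has the same character as $S^{\la(e-1)}$, and the result follows from Proposition~\ref{simples}(1).

If $e=5$, then runner $4$ initially holds one bead, which leaves at the first move of every tableau. The second letter never equals the first. So by Proposition~\ref{simples}(4), deleting the first letter takes the distinct composition factors of $S^{\la(5)}$ to distinct simple modules. After this move the beads are in positions $0,1,2,3,5$, which become $0,\dots,4$ when runner $4$ is deleted. Now the previous argument applies.
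\end{proof}

Together with the case $e=4$, this proves Theorem~\ref{main}.

\subsection{Proving the corollaries}

Suppose $p\ge7$, and take $e=p$ and $k=(p-1)/2$. Then $p$ divides $k(k+1)(2k+1)/6$, and $n=\frac12p(p+7)-4<p^2$. So Theorem~\ref{main} gives a counterexample to James's conjecture for $\mathfrak S_n$. On the other hand, if $p\le5$ and $n<p^2$, then every block of $\mathfrak S_n$ has weight less than $p$ and hence at most $4$. The conjecture holds for these blocks \cite{R,F3,F4}. This proves Corollary~\ref{james}.

Keep the same $\la$ and $n$, and suppose that $p\ge11$ and $5\le m\le p$. The highest weight $\mu=(n)$ for $\SL_m$ lies in the lowest $p^2$-alcove, because $n+m-1<\frac12p(p+9)<p^2$. Since $\la$ has at most $m$ rows, the Weyl module of highest weight $\la$ occurs in $T(\mu)$ with multiplicity $[S^\la:D^\mu]$. This holds both for the algebraic group and for the quantum group \cite[Chapter 4]{D}. The two multiplicities are $d^{p,p}_\la$ and $d^{p,0}_\la$, which are different. This completes the proof of Corollary~\ref{andersen}.

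\begin{thebibliography}{99}
\bibitem{A} H.~H.~Andersen, Tilting modules for algebraic groups, in \emph{Algebraic groups and their representations}, Kluwer, 1998.
\bibitem{AJS} H.~H.~Andersen, J.~C.~Jantzen and W.~Soergel, Representations of quantum groups at a $p$th root of unity and of semisimple groups in characteristic $p$: independence of $p$, \emph{Ast\'erisque} 220 (1994).
\bibitem{B} J.~Brundan, Modular branching rules and the Mullineux map for Hecke algebras of type $A$, \emph{Proc.\ London Math.\ Soc.} 77 (1998).
\bibitem{BK1} J.~Brundan and A.~Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras, \emph{Invent.\ Math.} 178 (2009).
\bibitem{BK2} J.~Brundan and A.~Kleshchev, Graded decomposition numbers for cyclotomic Hecke algebras, \emph{Adv.\ Math.} 222 (2009).
\bibitem{BKW} J.~Brundan, A.~Kleshchev and W.~Wang, Graded Specht modules, \emph{J.\ Reine Angew.\ Math.} 655 (2011).
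\bibitem{D} S.~Donkin, \emph{The $q$-Schur algebra}, Cambridge University Press, 1998.
\bibitem{F3} M.~Fayers, Decomposition numbers for weight three blocks of symmetric groups and Iwahori--Hecke algebras, \emph{Trans.\ Amer.\ Math.\ Soc.} 360 (2008).
\bibitem{F4} M.~Fayers, James's Conjecture holds for weight four blocks of Iwahori--Hecke algebras, \emph{J.\ Algebra} 317 (2007).
\bibitem{FP} M.~Fayers and L.~Putignano, Decomposition numbers for weight $3$ blocks of Iwahori--Hecke algebras of type $B$, arXiv preprint, 2024.
\bibitem{J} G.~James, The decomposition matrices of $\mathrm{GL}_n(q)$ for $n\le10$, \emph{Proc.\ London Math.\ Soc.} 60 (1990).
\bibitem{JM} G.~James and A.~Mathas, Equating decomposition numbers for different primes, \emph{J.\ Algebra} 258 (2002).
\bibitem{KKK} S.-J.~Kang, M.~Kashiwara and M.~Kim, Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras, \emph{Invent.\ Math.} 211 (2018).
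\bibitem{KL} M.~Khovanov and A.~Lauda, A diagrammatic approach to categorification of quantum groups I, \emph{Represent.\ Theory} 13 (2009).
\bibitem{KMR} A.~Kleshchev, A.~Mathas and A.~Ram, Universal graded Specht modules for cyclotomic Hecke algebras, \emph{Proc.\ London Math.\ Soc.} 105 (2012).
\bibitem{M} R.~Maksimau, Categorical representations and KLR algebras, \emph{Algebra Number Theory} 12 (2018).
\bibitem{Q} T.~Qin, Subdivision and runner removal theorems, arXiv:2602.22494.
\bibitem{R} M.~Richards, Some decomposition numbers for Hecke algebras of general linear groups, \emph{Math.\ Proc.\ Cambridge Philos.\ Soc.} 119 (1996).
\bibitem{S} L.~Speyer, The minimal counterexample to James's conjecture, arXiv:2601.08218.
\bibitem{W} G.~Williamson, Schubert calculus and torsion explosion, \emph{J.\ Amer.\ Math.\ Soc.} 30 (2017).
\end{thebibliography}

\end{document}
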